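# The counting bound for multiset positioning on tori is asymptotically tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We colour the $d$-dimensional torus of side $n$ with $k$ colours so that the colour counts in a cubical window of side $m$ determine the window's position. Chen, Keevash, Kennedy, de Panafieu and Vetta found the largest possible $n$ up to a constant factor when $k\equiv1\pmod d$ and $2(k-1)\mid m$. We show that it is $(1+o(1))\,m^{k-1}/((k-1)!)^{1/d}$ for every $d\ge2$ and $k\ge3$, with no divisibility condition. Thus almost every multiset of colours can occur exactly once. The construction is explicit and is decoded with a constant number of arithmetic operations. We also determine the asymptotic optimum when the counts are measured with errors.

## 1. Introduction

Throughout, $d$ and $k$ are fixed, $r=k-1$, and the colours are $0,1,\dots,r$. Implied constants may depend on $d$ and $k$. We write $\mathbb N=\{0,1,\dots\}$ and $[0,a)=\{0,\dots,a-1\}$. For $v\in\mathbb N^r$, $|v|$ is the sum of the coordinates of $v$.

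Regard a colouring of the torus $\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_d}$ as a periodic colouring of $\mathbb Z^d$. The *count vector* $F(x)\in\mathbb N^r$ lists the numbers of cells of colours $1,\dots,r$ in the window $x+[0,m)^d$. It carries the same information as the multiset of colours in the window. The colouring is *distinguishing* if $F$ is injective on the torus.

Let $N(m,d,k)$ be the largest $n$ for which $\mathbb Z_n^d$ has a distinguishing colouring, called an $(n,m,d,k)$-grid colouring in [1]. Counting multisets gives

$$N(m,d,k)^d\le\binom{m^d+r}{r}=\bigl(1+O(m^{-d})\bigr)\frac{m^{dr}}{r!}.\tag{1}$$

### Previous results

The best previous construction that I know of is due to Chen, Keevash, Kennedy, de Panafieu and Vetta [1]. For $d\ge2$, $d\mid r$ and $2r\mid m$, it gives $n^d\sim C_k\,m^{dr}$, with decoding in $O(1)$ arithmetic operations.

Their theorem prints $C_k=(2/r)^r$. Their construction has $n\sim(m^d/r)^{r/d}$, which gives $C_k=r^{-r}$ and matches their example $n=256$ for $(m,d,k)=(8,2,5)$. The printed value contradicts (1) for $3\le k\le6$. For $k\ge7$ both values are below $1/r!$, by factors growing exponentially in $k$.

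If $d\nmid r$, discarding colours in [1] gives only $n$ of order $m^{d\lfloor r/d\rfloor}$, and nothing when $k\le d$. Error correction is posed there as an open problem.

Work on universal cycles for multisets [2], and later work on colour multiset codes [3, 4], treats the opposite regime of a fixed window and a growing palette. Error-correcting codes of multisets, with no requirement that the codewords be the windows of an array, are studied in [5].

### New results

*Constant-time decoding* means computing $x$ from $F(x)$ with $O(1)$ additions, subtractions, multiplications, integer divisions and comparisons. The decoder stores $O(1)$ precomputed integers, and all integers have $O(\log m)$ bits.

**Theorem 1.** Let $d\ge2$ and $k\ge3$, and put $\alpha=1-1/\min(d,k-1)\ge1/2$. As $m\to\infty$ through all integers,

$$N(m,d,k)^d=\bigl(1-O(m^{-\alpha})\bigr)\binom{m^d+k-1}{k-1}.$$

The lower bound is attained by an explicit colouring with constant-time decoding.

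Where the construction of [1] applies, Theorem 1 multiplies the number of positions by $r^r/r!$ asymptotically. When $d\nmid r$, it raises the exponent of $m$. For $d=2$ and three colours, the side grows from $m^2/2$ to $m^2/\sqrt2$. With four colours, it grows from order $m^2$ to $m^3/\sqrt6$.

The hypothesis $k\ge3$ is necessary. For $k=2$ and $d\ge2$, (1) gives $n\le m$. Every window then contains a full period, whose contribution to $F$ is constant. Hence $n^d\le m^d-n^d+1$, so at most half of the multisets occur.

Theorem 1 follows from a result for rectangular tori.

**Theorem 2.** Let $d\ge2$ and $k\ge3$. There is $C=C(d,k)$ with the following property. Suppose that $K\ge1$ is real, $4K^d\le m^{d-1}$, and $n_1,\dots,n_d$ are multiples of $2m$ with

$$n_i\ge2mK^r\quad\text{for all }i,\qquad n_1\cdots n_d\le\Bigl(1-\frac CK\Bigr)\frac{m^{dr}}{r!}.$$

Then $\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_d}$ has a distinguishing colouring with constant-time decoding.

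To treat errors, fix any norm $\|\cdot\|$ on $\mathbb R^r$. For $\rho\ge0$, call a set *$\rho$-separated* if its distinct points are at distance greater than $\rho$. Let $A(q,\rho)$ be the largest size of a $\rho$-separated subset of $[0,q)^r$. Then

$$\delta(\rho)=\inf_{q\ge1}A(q,\rho)/q^r$$

is the optimal density of a $\rho$-separated subset of $\mathbb Z^r$; see (6) below.

Let $N_\rho(m,d,k)$ be the largest $n$ for which some colouring of $\mathbb Z_n^d$ has $\|F(x)-F(y)\|>\rho$ whenever $x\ne y$. In such a colouring, a reading with error of norm at most $\rho/2$ still determines the position.

**Theorem 3.** Let $d\ge2$ and $k\ge3$, and put $\gamma=d-\max(1,d/r)\ge1$. If $0\le\rho=\rho(m)=o(m^\gamma)$, then

$$N_\rho(m,d,k)^d=(1+o(1))\,\delta(\rho)\,\frac{m^{dr}}{r!}.$$

For example, suppose that each of the $r$ counts may be wrong by up to an integer $\tau=o(m^\gamma)$. The optimal number of positions is then asymptotic to $\frac1{r!}\bigl(m^d/(2\tau+1)\bigr)^r$.

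The exponent $\gamma$ is the natural limit. Adjacent windows have count vectors at distance $O(m^{d-1})$, and a volume bound gives $n^d=O((m^d/\rho+1)^r)$. So a torus large enough to contain the window exists only if $\rho=O(m^\gamma)$.

### Method

Three ideas come from [1]:

- a cell's colour depends only on one coordinate and on the cell's residue modulo $m$;
- this reduces the problem to window sums of cyclic vector sequences;
- a window sum can rise through even values and return through odd ones.

In [1], each coordinate has its own colours, and each nonzero colour has its own share of the cells. This confines the count vectors to a cube inside the simplex $\{v\in\mathbb N^r:|v|\le m^d\}$.

Here every coordinate uses all the colours. The first coordinate controls almost all cells, and moves a small box through disjoint positions that nearly fill the simplex. The other coordinates use very few cells to fill that box. The difficulty is that a window sum changes gradually, so the box cannot simply jump from one row of positions to the next. We therefore use one colour count as a clock, which signals when such a move is in progress and tells the decoder how to read the other counts during it.

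## 2. From tracks to colourings

A *track* of length $n$, where $m\mid n$, is a map $z:\mathbb Z_n\to\mathbb N^r$. Its *load* is $\max_x|z(x)|$, and its *window sum* is

$$\Sigma z(x)=\sum_{t=0}^{m-1}z(x+t).$$

A *system* is a list of tracks $z_1,\dots,z_d$ of lengths $n_1,\dots,n_d$. Its load is the sum of their loads. The system is *injective* if the map

$$\Phi(x_1,\dots,x_d)=\Sigma z_1(x_1)+\dots+\Sigma z_d(x_d)$$

is injective on $\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_d}$.

**Lemma 4.** For every system of load at most $m^{d-1}$, there is a colouring with $F=\Phi$.

*Proof.* The subgroup of $\mathbb Z_m^d$ generated by $(1,\dots,1)$ has $m^{d-1}$ cosets, which we call diagonals. Let $s_i$ be the load of $z_i$. Give each track $z_i$ its own ordered list of $s_i$ diagonals.

For $u\in\mathbb Z_{n_i}$, form a word $\omega_i(u)$ of length $s_i$ by writing $z_i(u)_j$ copies of $j$ for $j=1,\dots,r$ and padding with zeros. If $y\bmod m$ lies on the $p$-th diagonal of track $i$, colour the cell $y$ with the $p$-th letter of $\omega_i(y_i)$. Colour all other cells $0$. This is well defined on the torus because $m\mid n_i$ for all $i$.

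Fix $i$ and $t\in[0,m)$. The slice $y_i=x_i+t$ of the window at $x$ contains exactly one cell over each diagonal. So the cells of this slice that belong to track $i$ contribute exactly $z_i(x_i+t)$ to $F(x)$. Sum over $t$ and $i$. ∎

## 3. Moving a box along a track

From now on $r\ge2$.

### Two scalar sequences

Write $\langle u;c\rangle$ for the *block* $(u,\dots,u,u+c)$ of $m$ integers. Suppose it is followed by $\langle u';c'\rangle$. The window starting at place $t\in[0,m)$ of the first block contains the last entry of that block, but not the last entry of the next. Its sum is therefore

$$mu+c+t(u'-u).\tag{2}$$

For $n=2m\nu$, the cyclic *zigzag* $\zeta_n$ consists of the blocks $\langle2i;0\rangle$ for $i=0,\dots,\nu-1$, followed by $\langle2i;-1\rangle$ for $i=\nu,\dots,1$. This is the basic profile of [1]. By (2),

$$\Sigma\zeta_n(x)=\begin{cases}2x,&0\le x<n/2,\\ 2(n-x)-1,&n/2\le x<n.\end{cases}$$

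Thus $\Sigma\zeta_n$ is a bijection from $\mathbb Z_n$ to $[0,n)$.

Put $P=2r$. For $h\ge1$ and a *label* $c\in\{1,\dots,P-1\}$, the *sweep* $S(h,c)$ consists of the following $2h$ blocks, in order:

- the *entry block* $\langle0;c\rangle$;
- the blocks $\langle P+2i;0\rangle$ for $i=0,\dots,h-2$;
- the blocks $\langle P+2i;-1\rangle$ for $i=h-1,\dots,1$;
- the block $\langle P;-P\rangle$.

The two middle lists are empty if $h=1$. All entries lie between $0$ and $2(r+h-1)$.

Suppose that $S(h,c)$ is followed by another sweep. By (2), the sum $\sigma(t)$ of the window starting at offset $t$ in $S(h,c)$ is as follows.

| Range of $t$ | $\sigma(t)$ | Property of $\sigma(t)$ |
|---|---|---|
| $0\le t<m$ | $Pt+c$ | $<mP$, not divisible by $P$ |
| $m\le t<mh$ | $mP+2(t-m)$ | $\ge mP$, even |
| $mh\le t<2mh-m$ | $mP+2(2mh-m-t)-1$ | $\ge mP$, odd |
| $2mh-m\le t<2mh$ | $P(2mh-1-t)$ | $<mP$, divisible by $P$ |

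The table gives three facts.

**(S1)** The value $\sigma(t)$ alone shows whether the window starts in the entry block. If it does, then $c=\sigma(t)\bmod P$.

**(S2)** The values $\sigma(t)$ and $h$ determine $t$.

**(S3)** We have $0\le\sigma(t)<2m(h+r)$.

### The sweep lemma

For a vector $a$ of $r$ positive integers, define the *box* $B(a)=\prod_j[0,a_j)$. For a vector $g$ of $r$ positive integers and $L\in\mathbb N$, define the *stretched simplex*

$$\Delta(g,L)=\Bigl\{v\in\mathbb N^r:\sum_j\lfloor v_j/g_j\rfloor\le L\Bigr\}.$$

It has $g_1\cdots g_r\binom{L+r}{r}$ points. Boxes and stretched simplices are *down-sets*: they are closed under decreasing coordinates within $\mathbb N^r$.

**Lemma 5.** Let $a,b$ be vectors of $r$ positive integers. Let $D\subseteq B(b)$ be a down-set, and let $\nu$ be an integer with $1\le\nu\le|D|$. Choose a *clock* coordinate $\ell\in\{1,\dots,r\}$, and put

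$$\beta_\ell=2m(b_\ell+r),\qquad\beta_j=b_j\quad(j\ne\ell).$$

There is a track $z$ of length $2m\nu$ with the following properties.

1. The sets $\Sigma z(x)+B(a)$, for $x\in\mathbb Z_{2m\nu}$, are pairwise disjoint subsets of $B(a_1\beta_1,\dots,a_r\beta_r)$.
2. For every $x$ there is $v\in D$ with
$$|z(x)|\le2a_\ell(v_\ell+r)+\frac1m\sum_{j\ne\ell}a_jv_j+r.$$
3. If $D$ is a box or a stretched simplex, then $x$ and $\Sigma z(x)$ can be computed in $O(1)$ operations from any point of $\Sigma z(x)+B(a)$.

*Proof.* Permuting coordinates, assume $\ell=r$.

**Construction.** Order $D$ lexicographically, with the first coordinate most significant. Its first $\nu$ points form a down-set $D'$. Let $Y\subseteq\mathbb N^{r-1}$ be the projection of $D'$ onto the first $r-1$ coordinates. Then $Y$ is a down-set, and the fibre of $D'$ over $y\in Y$ has the form $\{y\}\times[0,h(y))$.

Order $Y$ lexicographically and write $y^-$ for the predecessor of $y$. The predecessor of $0$ is taken to be the last element of $Y$.

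Put $c(0)=1$. If $y\ne0$ and its last nonzero coordinate is $y_p$, put

$$c(y)=2p+(y_p\bmod2)\in\{2,\dots,P-1\}.$$

The track is the cyclic concatenation, in order, of one *segment* for each $y\in Y$. The segment of $y$ has $2h(y)$ blocks of length $m$, filled as follows.

- Coordinate $r$ is $a_r$ times the sweep $S(h(y),c(y))$.
- For $j<r$, coordinate $j$ at place $t\in[0,m)$ of the entry block is $\lfloor(a_jy_j^-+t)/m\rfloor$. At place $t$ of every other block it is $\lfloor(a_jy_j+t)/m\rfloor$.

The total length is $2m\sum_yh(y)=2m\nu$. Property 2 holds with $v=(y^-,0)$ in the entry block of the segment of $y$, and with $v=(y,h(y)-1)$ in its other blocks.

**Property 1.** Suppose that $x$ is at offset $t$ in the segment of $y$. Let $w\in\Sigma z(x)+B(a)$, and put $u_j=\lfloor w_j/a_j\rfloor$. Then $u_r=\sigma(t)$.

For the other coordinates we use Hermite's identity

$$\sum_{i=0}^{m-1}\Bigl\lfloor\frac{A+i}{m}\Bigr\rfloor=A\qquad(A\in\mathbb N),$$

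in which each summand is nondecreasing in $A$. A window contains exactly one entry with each place number.

If $x$ is outside the entry block, then for $j<r$ all entries of its window are built from $y_j$. This includes entries in the next segment's entry block, since the predecessor of that segment is $y$. Hence $\Sigma z(x)_j=a_jy_j$ and $u_j=y_j$.

If $x$ is in the entry block, each entry of its window is built from $y_j^-$ or from $y_j$. By monotonicity, $\Sigma z(x)_j$ lies between $a_jy_j^-$ and $a_jy_j$. Hence

$$\min(y_j^-,y_j)\le u_j\le\max(y_j^-,y_j)\qquad(j<r).\tag{3}$$

In both cases, using (S3) and $h(y)\le b_r$, we have $0\le u_j<\beta_j$ for every $j$. This proves the containment.

For disjointness we recover $x$ from $w$. By (S1), $u_r$ tells us which of the two cases holds. In the first case, $y=(u_1,\dots,u_{r-1})$.

In the second case we learn $c(y)$. If $c(y)=1$, then $y=0$. Otherwise we learn $p$ and the parity of $y_p$, and we know that $y_j=0$ for $j>p$. Let $e_p$ be the $p$-th unit vector. Since $y-e_p\in Y$, we have

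$$y-e_p\le_{\rm lex}y^-<_{\rm lex}y.$$

It follows that $y_j^-=y_j$ for $j<p$ and $y_p^-=y_p-1$. By (3), $y_j=u_j$ for $j<p$, and $y_p$ is the element of $\{u_p,u_p+1\}$ with the known parity.

So $w$ determines $y$ in all cases. By (S2) it then determines $t$, and therefore $x$.

**Property 3.** Let $\operatorname{rk}(y)$ be the number of points of $D$ that precede $(y,0)$. Then $x=2m\operatorname{rk}(y)+t$. Also, $h(y)$ is the minimum of $\nu-\operatorname{rk}(y)$ and the size of the fibre of $D$ over $y$.

For $y\ne0$, we obtain $y^-$ by decreasing $y_p$ by one and then maximising the later coordinates in turn, within the projection of $D$. The vector $0^-$ is stored. Given $y$, $y^-$ and $t$, we find $\Sigma z(x)$ from $\sigma(t)$ and the identity

$$\sum_{i=0}^{T-1}\Bigl\lfloor\frac{A+i}{m}\Bigr\rfloor=T\lfloor A/m\rfloor+\max\{0,\ T-m+(A\bmod m)\}\qquad(0\le T\le m).$$

It therefore suffices to answer two questions in $O(1)$ operations, for any $v\in D$ and any index $p$. Among the points of $D$ that agree with $v$ in the first $p-1$ coordinates, what is the largest $p$-th coordinate? And how many of them have $p$-th coordinate less than $v_p$? Summing the second answer over $p$, for $v=(y,0)$, gives $\operatorname{rk}(y)$.

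For a box $B(b')$ the answers are $b'_p-1$ and $v_pb'_{p+1}\cdots b'_r$.

For $\Delta(g,L)$, put $L'=L-\sum_{j<p}\lfloor v_j/g_j\rfloor$ and $e=r-p$. Write $v_p=sg_p+s'$ with $0\le s'<g_p$. The answers are $g_p(L'+1)-1$ and

$$g_{p+1}\cdots g_r\left[g_p\binom{L'+e+1}{e+1}-g_p\binom{L'-s+e+1}{e+1}+s'\binom{L'-s+e}{e}\right].$$

The first two terms in the bracket equal $g_p\sum_{i<s}\binom{L'-i+e}{e}$. Since $r$ is fixed, all these expressions take $O(1)$ operations. ∎

## 4. Systems of nearly optimal load

**Proposition 6.** Let $d,r\ge2$, and let $K\ge1$ and $Q$ be real. Suppose that $n_1,\dots,n_d$ are multiples of $2m$ and that

$$n_i\ge2mK^r\quad\text{for all }i,\qquad Q\ge2mK^d,\qquad n_1\cdots n_d\le Q^r/r!.$$

Then there is an injective system with lengths $n_1,\dots,n_d$ and load at most $(1+C_0/K)\,Q/m$, where $C_0=C_0(d,r)$. Its map $\Phi$ can be inverted in $O(1)$ operations.

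### Proof when $d\le r$

We apply Lemma 5 once for each coordinate, and track $i$ uses colour $i$ as its clock. We first choose numbers $\lambda_{ij}$ that will serve as the side lengths of the $i$-th down-set.

**Step 1: side lengths.** Put $\nu_i=n_i/(2m)$. Put $G_j=Q/(2m)$ for $j\le d$, and $G_j=Q$ for $d<j\le r$. Put $R_i=\nu_i$ for $i\ge2$, and

$$R_1=\frac{G_1\cdots G_r}{\nu_2\cdots\nu_d}\ge r!\,\nu_1.$$

Then $\prod_iR_i=\prod_jG_j$, every $R_i\ge K^r$, and every $G_j\ge K^d$. So the two families

$$\varphi_i=\log(R_i/K^r),\qquad\psi_j=\log(G_j/K^d)$$

are nonnegative and have the same sum $Z$. Define $\lambda_{ij}=K\exp(\varphi_i\psi_j/Z)$, or $\lambda_{ij}=K$ if $Z=0$. Then $\lambda_{ij}\ge K$, and

$$\prod_j\lambda_{ij}=R_i,\qquad\prod_i\lambda_{ij}=G_j.\tag{4}$$

We next make the first row proportional to an integer vector. Let $g_j=\lfloor\lambda_{1j}/K\rfloor\ge1$, and let $L$ be the geometric mean of the $r$ numbers $\lambda_{1j}/g_j$. These numbers, and hence $L$, lie between $K$ and $2K$. For every $j$, make the replacement

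$$(\lambda_{1j},\lambda_{2j})\ \longmapsto\ \Bigl(Lg_j,\ \frac{\lambda_{1j}\lambda_{2j}}{Lg_j}\Bigr).$$

This preserves (4). Now $\lambda_{1j}=Lg_j$ with $L\ge K$, and every $\lambda_{ij}\ge K/2$.

**Step 2: the tracks.** Let $D_1=\Delta(g,\lfloor L\rfloor)$. Then

$$|D_1|\ge g_1\cdots g_r\,L^r/r!=R_1/r!\ge\nu_1.$$

For $i\ge2$, let $D_i$ be the box with sides $\lceil\lambda_{ij}\rceil$, so that $|D_i|\ge\nu_i$. For these $i$, put

$$\beta_{ii}=2m(\lceil\lambda_{ii}\rceil+r),\qquad\beta_{ij}=\lceil\lambda_{ij}\rceil\quad(j\ne i).$$

For $1\le i\le d$, define the vector $a^{(i)}$ by $a^{(i)}_j=\prod_{i'>i}\beta_{i'j}$. Let $z_i$ be the track given by Lemma 5 for $D_i$, $\nu_i$, $a^{(i)}$ and clock $i$. The containing box in that lemma is $D_i$ itself for $i\ge2$, and is arbitrary for $i=1$.

**Step 3: decoding.** For $i\ge2$, property 1 gives

$$\Sigma z_i(x_i)+B(a^{(i)})\subseteq B(a^{(i-1)}).$$

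Since $B(a^{(d)})=\{0\}$, downward induction shows that $\sum_{i'>i}\Sigma z_{i'}(x_{i'})\in B(a^{(i)})$ for every $i\ge1$.

In particular, $\Phi(x)\in\Sigma z_1(x_1)+B(a^{(1)})$. Properties 1 and 3 recover $x_1$ and $\Sigma z_1(x_1)$. Subtracting the latter leaves a point of $\Sigma z_2(x_2)+B(a^{(2)})$, from which we recover $x_2$, and so on. Thus $\Phi$ is injective and is inverted in $O(1)$ operations.

**Step 4: the load.** Since $\lambda_{ij}\ge K/2$, we have

$$\lceil\lambda_{ij}\rceil+r\le\bigl(1+2(r+1)/K\bigr)\lambda_{ij}.$$

Put $\theta=(1+2(r+1)/K)^d=1+O(1/K)$. The product defining $a^{(1)}_j$ contains a clock factor $2m$ exactly when $2\le j\le d$. Hence (4) gives

$$a^{(1)}_1\le\frac{\theta Q}{2mLg_1},\qquad a^{(1)}_j\le\frac{\theta Q}{Lg_j}\quad(j\ge2).\tag{5}$$

Every $v\in D_1$ satisfies $\sum_jv_j/g_j\le L+r$. By property 2 and (5), the load of $z_1$ is at most

$$\frac{\theta Q}{mL}(L+2r)+r=\bigl(1+O(1/K)\bigr)\frac Qm,$$

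where we used $L\ge K$ and $Q/m\ge K$. For $i\ge2$, property 2 and (5) bound the load of $z_i$ by

$$\frac1m\sum_ja^{(i)}_j\beta_{ij}+r\le\frac1m\sum_ja^{(1)}_j+r=O\Bigl(\frac{Q}{mK}\Bigr).$$

Adding the loads completes this case.

### Proof when $d>r$

There are now too few colours to give each track its own clock. We store the last $d-r$ coordinates in the residues of the counts instead.

Put $H=n_{r+1}\cdots n_d$ and $Q'=Q/H^{1/r}$. Then $H^{1/r}\ge K$. Also $(Q')^r\ge r!\,n_1\cdots n_r$, so $Q'\ge2mK^r$. The case $d=r$ therefore gives an injective system $z_1',\dots,z_r'$ with lengths $n_1,\dots,n_r$ and load at most $(1+O(1/K))Q'/m$. Call its map $\Phi'$.

For $j=1,\dots,r$, let

$$q_j=1+\bigl(\lceil H^{1/r}/r!\rceil+j\bigr)\,r!.$$

These numbers are pairwise coprime. Indeed, a prime dividing $q_j$ and $q_{j'}$ with $j\ne j'$ divides $(j-j')\,r!$. It then divides $r!$, contradicting $q_j\equiv1\pmod{r!}$. Moreover, $q_1\cdots q_r\ge H$ and $q_j=(1+O(1/K))H^{1/r}$.

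For $i>r$, put $H_i=\prod_{r<i'<i}n_{i'}$. Define the tracks by

$$z_i(u)_j=\begin{cases}q_j\,z_i'(u)_j,&i\le r,\\ \bigl(H_i\,\zeta_{n_i}(u)\bigr)\bmod q_j,&i>r.\end{cases}$$

The first $r$ tracks have total load at most $(1+O(1/K))Q/m$. Each other track has load at most $\sum_jq_j=O(Q/Q')=O(Q/(mK))$. So the load is as claimed.

To decode, observe that $\Phi(x)_j\equiv E\pmod{q_j}$ for every $j$, where

$$E=\sum_{i>r}H_i\,\Sigma\zeta_{n_i}(x_i)\in[0,H).$$

The Chinese remainder theorem, with precomputed coefficients, gives $E$. The mixed-radix digits of $E$ are the numbers $\Sigma\zeta_{n_i}(x_i)$, and these give $x_{r+1},\dots,x_d$.

A window of a zigzag consists of at most three constant runs, whose values and lengths are explicit. So for $i>r$ we can compute $\Sigma z_i(x_i)$ in $O(1)$ operations. Subtract these vectors from $\Phi(x)$ and divide coordinate $j$ by $q_j$. The result is $\Phi'(x_1,\dots,x_r)$, which gives the remaining coordinates. ∎

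## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Take $C=rC_0$ and $Q=m^d/(1+C_0/K)$. The hypothesis on $n_1\cdots n_d$ forces $K>C$, so $Q\ge m^d/2\ge2mK^d$. Also $Q^r\ge(1-C/K)m^{dr}$. Proposition 6 gives an injective system of load at most $m^{d-1}$, with constant-time decoding. Apply Lemma 4. ∎

*Proof of Theorem 1.* The upper bound is (1). For the lower bound, let $K=\varepsilon m^\alpha$, where $\varepsilon=\varepsilon(d,k)>0$ is small. Let $n$ be the largest multiple of $2m$ with $n^d\le(1-C/K)m^{dr}/r!$.

For large $m$ we have $n=\Theta(m^r)$. Rounding to a multiple of $2m$ costs a relative error $O(m^{1-r})=O(1/m)$, so

$$n^d=\bigl(1-O(m^{-\alpha})\bigr)m^{dr}/r!.$$

By the choice of $\alpha$, we have $K^d\le\varepsilon^dm^{d-1}$ and $mK^r\le\varepsilon^rm^r$. Hence, for small $\varepsilon$ and large $m$, Theorem 2 applies with $n_1=\dots=n_d=n$. ∎

## 6. Proof of Theorem 3

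Write $M=m^d$ and $\delta=\delta(\rho)$. Choose $\kappa\ge1$ with $\|v\|_\infty/\kappa\le\|v\|\le\kappa\|v\|_\infty$ for all $v$. Put $w=\lfloor\kappa\rho\rfloor+1$, so that $w=o(m^\gamma)$.

If $X\subseteq[0,q)^r$ is $\rho$-separated, then so is $X+(q+w)\mathbb Z^r$. Averaging this periodic set over the translates of any cube shows that $\delta\ge|X|/(q+w)^r$. Therefore

$$\delta q^r\le A(q,\rho)\le\delta(q+w)^r\qquad\text{for all }q\ge1.\tag{6}$$

Fix an integer $J\ge2$. We let $m\to\infty$ first and $J\to\infty$ at the end.

**Upper bound.** Tile $\mathbb N^r$ by cubes of side $Jw$. The set $\{v:|v|\le M\}$ meets $\binom{\lfloor M/(Jw)\rfloor+r}{r}$ of these cubes. By (6), each contains at most $\delta((J+1)w)^r$ count vectors. Since $M/w\to\infty$,

$$N_\rho(m,d,k)^d\le(1+o(1))\Bigl(\frac{J+1}{J}\Bigr)^r\frac{\delta M^r}{r!}.$$

**Lower bound.** Let $X=\{\xi_0,\dots,\xi_{s-1}\}$ be a largest $\rho$-separated subset of $[0,Jw)^r$. By (6), $s\ge\delta(Jw)^r$. Distinct points of $X$ are at $\ell_\infty$-distance at least $\max(1,\rho/\kappa)\ge w/(2\kappa^2)$. Hence $s\le(2\kappa^2J+1)^r$, a bound independent of $m$.

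Put $q=(J+1)w$ and $Q=(1-1/J)M/q$. Since $w=o(m^\gamma)$, both $Q/m$ and $Q^{r/d}/m$ tend to infinity. Let $n$ be the largest multiple of $2ms$ with $n^d\le sQ^r/r!$. Then $n/m\to\infty$, and

$$n^d=(1-o(1))\frac{sQ^r}{r!}\ge(1-o(1))\Bigl(\frac{J-1}{J+1}\Bigr)^r\frac{\delta M^r}{r!}.$$

Proposition 6 applies to $Q$ and the lengths $(n/s,n,\dots,n)$, with some $K\to\infty$. It gives an injective system with map $\Phi$ and load at most $(1+o(1))Q/m$.

Multiply every track by $q$. Repeat the first track $s$ times, so that it has length $n$. In its $i$-th copy, for $0\le i<s$, add $\xi_i$ to the last entry of every block of length $m$. The new system has load at most

$$(1+o(1))\frac{qQ}{m}+rq=\Bigl(1-\frac1J+o(1)\Bigr)m^{d-1}.$$

So Lemma 4 applies for large $m$, and gives a colouring of $\mathbb Z_n^d$.

A window of the first track contains exactly one last entry of a block, namely that of the block in which it starts. Hence, for $x\in[0,n)^d$,

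$$F(x)=q\,\Phi\bigl(x_1\bmod(n/s),\,x_2,\dots,x_d\bigr)+\xi_{\lfloor sx_1/n\rfloor}.$$

Reduction modulo $q$ recovers $\lfloor sx_1/n\rfloor$, and injectivity of $\Phi$ then recovers $x$. The count vectors are thus distinct points of the $\rho$-separated set $X+q\mathbb Z^r$. So $N_\rho(m,d,k)\ge n$, and letting $J\to\infty$ proves the theorem. ∎

For each fixed $J$, this colouring is also quick to decode from a noisy reading. A reading within $\rho/2$ of $F(x)$ differs from $F(x)$ by less than $q/2$ in each coordinate. Rounding the reading to each of the $s$ cosets $\xi_i+q\mathbb Z^r$ gives a bounded list of candidates. The vector $F(x)$ is the only candidate within $\rho/2$ of the reading.

## 7. What remains open

The proof needs the available load $m^{d-1}$ to tend to infinity, so it says nothing about $d=1$. It uses the cubical shape of the window in Lemma 4, so the question of disc-shaped windows raised in [1] remains open. I do not know the true order of the error term in Theorem 1.
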